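\documentclass[a4paper,11pt,UKenglish]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\fo}{\textsf{FO}}
\newcommand{\mso}{\textsf{MSO}}
\newcommand{\cmso}{\textsf{CMSO}}
\newcommand{\emso}{\textsf{EMSO}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\newcommand{\lelex}{\le_{\mathrm{lex}}}
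\DeclareMathOperator{\rk}{\mathsf{rk}}

\title{Transducing Linear Decompositions of Tournaments by Uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Geniet, Ghasemi, and Kanté [ICALP '26] showed that a first-order transduction can equip
  tournaments of bounded linear clique-width with linear decompositions of bounded width.
  We give a short, self-contained proof, which uses the submodularity of cut-rank in place of
  semigroups and factorisation forests.
  The vertex ordering that it transduces can moreover be taken to have optimal cut-rank.
\end{abstract}
\maketitle

\section{Introduction}
Geniet, Ghasemi, and Kanté showed that first-order (\fo) logic is able to decompose tournaments:

\begin{theorem}[\cite{GGK}]\label{thm:main}
  Given~$k$, one can compute an integer~$k'$ and an \fo{} transduction~$\Phi$,
  taking graphs to linear clique-decompositions, with two properties:
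  \begin{enumerate}
    \item $\Phi$ has at least one output on each tournament of linear clique-width at most~$k$, and
    \item whatever the input graph~$T$, all outputs are linear clique-decompositions of~$T$ with width at most~$k'$.
  \end{enumerate}
\end{theorem}

For undirected graphs, decompositions can be transduced in monadic second-order (\mso) logic.
This is due to Bojańczyk and Pilipczuk~\cite{BP} for bounded tree-width,
to Bojańczyk, Grohe, and Pilipczuk~\cite{BGP} for bounded linear clique-width,
and to Siebertz~\cite{Siebertz} for bounded clique-width.
Theorem~\ref{thm:main} stands apart in that its logic is first-order and its outputs are linear.

All these results rely on Simon's Factorisation Forest Theorem~\cite{Simon}.
The argument for tournaments in~\cite{GGK} has three stages:
\begin{enumerate}
  \item Linear decompositions are given a monoid structure, and Simon's theorem is applied to a suitable finite quotient.
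  \item An ordering of bounded cut-rank is transduced by induction on the factorisation.
    At an idempotent node, the vertices are ordered type by type and these orderings are synchronised.
    Where this fails, the decomposition is rearranged and the factorisation is repaired.
  \item A decomposition following this ordering is guessed, and is verified with a theorem of Colcombet~\cite{Colcombet},
    which rests on a variant of Simon's theorem.
\end{enumerate}

We prove Theorem~\ref{thm:main}, with $k' = 2^k$, using nothing beyond elementary linear algebra.
We keep from~\cite{GGK} the plan of transducing an ordering first.
Their bound on its cut-rank grows with the size of the finite monoid, which they bound by~$2^{2^{O(k)}}$.
Ours involves no loss.

\begin{theorem}\label{thm:ordering}
  Given~$k$, one can compute an \fo{} transduction~$\Psi$ with two properties:
  \begin{enumerate}
    \item $\Psi$ has at least one output on each tournament of linear rank-width at most~$k$, and
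    \item if~$\Psi$ has an output on a graph~$(V,E)$, then this graph is a tournament,
      and all outputs have the form $(V,E,<)$ with~$<$ a linear ordering of cut-rank at most~$k$.
  \end{enumerate}
\end{theorem}

The proof consists of two observations.
\begin{itemize}
  \item \emph{Sets of small rank can be quantified in \fo.}
    The tournament splits into a bounded number of transitive sets,
    and a set of small rank meets each of them in few intervals.
    It is thus described by a bounded tuple of endpoints.
  \item \emph{The prefixes of an ordering can be chosen in $k+1$ rounds, one for each rank.}
    In round~$j$, the candidates of rank~$j$ are minimum cuts.
    Hence they form a lattice, and any chain of them can be adopted without harm.
    Listing the lattice lexicographically and taking partial unions gives a definable maximal chain.
\end{itemize}

Both have antecedents.
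The partition into transitive sets is the tournament counterpart of a theorem of
Nešetřil, Ossona de Mendez, Rabinovich, and Siebertz~\cite{NORS},
who partition graphs of bounded linear rank-width into boundedly many cographs,
also by colouring a system of intervals.
Quantification over sets of small rank was introduced as \emph{low rank \mso{}} by
Bojańczyk, Pilipczuk, Przybyszewski, Sokołowski, and Stamoulis~\cite{BPPSS},
who likewise simulate it with tuples of vertices, in extensions of \fo.
The lattice of minimisers of a submodular function is classical~\cite{Fujishige}.
Rerouting an ordering through a minimum cut is a standard uncrossing argument,
found for instance in the layout algorithms of Tamaki~\cite{Tamaki} and Nagamochi~\cite{Nagamochi}.
Uncrossing and an induction on the rank of cuts also appear in~\cite{Siebertz}, where they serve to separate tangles.
Our contribution is to see that in tournaments these ideas combine into a first-order construction.
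We prove all that we need from them.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:sets} establishes the first observation.
Section~\ref{sec:ordering} establishes the second, and with it Theorem~\ref{thm:ordering}.
In Section~\ref{sec:decomp} we read a decomposition off the ordering, which gives Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and directed, and $[n] = \{1,\dots,n\}$.
A \emph{tournament} $T = (V,E)$ is an orientation of a complete graph; we write $u \to v$ for $(u,v) \in E$.
A set of vertices is \emph{transitive} if it contains no directed cycle, that is, if it is linearly ordered by~$\to$.

\subsection{Linear rank-width and clique-width}
The \emph{cut matrix} of $X \subseteq V$ has rows indexed by~$X$ and columns indexed by~$V \setminus X$.
Its $(x,y)$ entry is~$1$ if $x \to y$, and~$0$ otherwise.
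The \emph{rank}~$\rk(X)$ is the rank of this matrix over~$\Ff_2$.
Two vertices of~$X$ are \emph{twins in~$X$} if their rows are equal.
Twins in~$X$ remain twins in every superset of~$X$, and all vertices are twins in~$V$.
The number of twin classes of~$X$ is at least~$\rk(X)$ and at most~$2^{\rk(X)}$.

The \emph{cut-rank} of a linear ordering of~$V$ is the largest rank of a prefix,
and the \emph{linear rank-width} of~$T$ is the least cut-rank of an ordering.
We recall why rank is submodular (see also~\cite{OS}).

\begin{lemma}\label{lem:submodular}
  All $X,Y \subseteq V$ satisfy $\rk(X \cap Y) + \rk(X \cup Y) \le \rk(X) + \rk(Y)$.
\end{lemma}
\begin{proof}
  Let $W_X \subseteq \Ff_2^V$ be spanned by the indicator vectors of~$\{x\}$ and of $\{y : x \to y\}$, for all $x \in X$.
  Deleting the coordinates in~$X$ maps~$W_X$ onto the row space of the cut matrix, with a kernel of dimension~$|X|$.
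  Thus $\dim W_X = |X| + \rk(X)$.
  Now use $W_{X \cup Y} = W_X + W_Y$ and $W_{X \cap Y} \subseteq W_X \cap W_Y$.
\end{proof}

A graph has \emph{linear clique-width} at most~$k$ if it can be built from the empty graph, with labels in~$[k]$,
by a sequence of operations of three kinds:
create an isolated labelled vertex; add all edges from label~$i$ to a label $j \neq i$; rename label~$i$ to~$j$.

For outputs we use the format of~\cite{GGK}, in which operations are grouped by vertex.
A \emph{linear clique-decomposition of width~$\ell$} is a word whose letters are triples $(S,\rho,c)$
with $S \subseteq [\ell]$, $\rho : [\ell] \to [\ell]$, and $c \in [\ell]$.
Such a letter creates a vertex~$v$, with $u \to v$ for the earlier vertices~$u$ whose label is in~$S$, and $v \to u$ for the others.
It then applies~$\rho$ to the labels of the earlier vertices, and gives~$v$ the label~$c$.
(These are the one-vertex atomic bags of~\cite{GGK}.)
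As a relational structure, the word consists of its linearly ordered positions, with a unary predicate for each letter.\footnote{
  The format is immaterial. Each letter expands to a fixed sequence of the three basic operations on $2\ell+1$ labels:
  create~$v$ with label $2\ell+1$, add its edges, rename every $i \in [\ell]$ to $\ell+i$,
  then every $\ell+i$ to~$\rho(i)$, and finally $2\ell+1$ to~$c$.
  An \fo{} transduction with copying performs this substitution.}

\begin{lemma}\label{lem:cw-rw}
  A tournament of linear clique-width at most~$k$ has linear rank-width at most~$k$.
\end{lemma}
\begin{proof}
  Order the vertices by time of creation, and let $X \neq V$ be a prefix.
  Two vertices of~$X$ that share a label just before the next vertex is created will share a label ever after,
  so they are twins in~$X$. Hence~$X$ has at most~$k$ twin classes, and $\rk(X) \le k$.
\end{proof}

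\subsection{First-order transductions}
The \fo{} transductions we construct are compositions of three kinds of steps, none of which changes the universe.
A \emph{colouring} adds a fixed number of unary predicates, chosen non-deterministically.
An \emph{interpretation} replaces the relations with new ones, each defined by an \fo{} formula.
A \emph{filtering} discards the structure unless it satisfies a given \fo{} sentence.

For fixed~$j$, the condition $\rk(X) \ge j$ is first-order in terms of~$E$ and membership in~$X$.
Indeed, it asks for $x_1,\dots,x_j \in X$ and $y_1,\dots,y_j \notin X$
whose adjacencies form one of the finitely many invertible $j \times j$ matrices over~$\Ff_2$.
Thus $\rk(X) \le j$ and $\rk(X) = j$ are first-order too.

\section{Transitive sets and sets of small rank}\label{sec:sets}
This section shows that in a suitably coloured tournament of bounded linear rank-width,
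\fo{} can quantify over the sets of bounded rank.

\subsection{Partitioning into transitive sets}
Say that an ordering has \emph{diversity at most~$d$} if each prefix other than~$V$ has at most~$d$ twin classes.

\begin{lemma}\label{lem:transitive}
  A tournament with an ordering of diversity at most~$d$ can be partitioned into at most $2^d d!$ transitive sets.
\end{lemma}
\begin{proof}
  We use induction on~$d$. If $d = 0$, there is at most one vertex.
  Let $d \ge 1$, and identify the ordered vertex set with~$[n]$.
  For a vertex~$v$, let~$t(v)$ be the least $t \ge v$ such that~$v$ and~$1$ are twins in~$[t]$.
  Call each non-empty set $G_t = \{v : t(v) = t\}$ a \emph{group},
  and the interval $\{\min G_t, \dots, t\} \supseteq G_t$ its \emph{span}.

  First, the induced ordering of the subtournament~$T[G_t]$ has diversity at most $d-1$.
  Indeed, a non-empty proper prefix of it has the form $G_t \cap [i]$ with $1 \le i < t$.
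  It avoids the twin class of~$1$ in~$[i]$, so it meets at most $d-1$ twin classes of~$[i]$,
  and vertices in the same class are still twins in the subtournament.
  By induction, each group splits into transitive parts numbered from~$1$ to $2^{d-1}(d-1)!$, some possibly empty.

  Second, each~$i \in [n]$ lies in at most~$d$ spans.
  Indeed, suppose that~$i$ lies in the spans of~$G_s$ and~$G_t$, with $s<t$.
  If $\min G_s$ and $\min G_t$ were twins in~$[i]$, then both would be twins of~$1$ in~$[s]$,
  contradicting $t(\min G_t) = t$.
  So different spans containing~$i$ start in different twin classes of~$[i]$.
  Colouring the spans greedily by increasing left endpoint,
  we can therefore sort the groups into~$d$ families, within each of which the spans are disjoint.

  Now colour each vertex~$v$ by the family of its group, by the number of its transitive part, and by whether $1 \to v$.
  This takes at most $d \cdot 2^{d-1}(d-1)! \cdot 2 = 2^d d!$ colours.
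  Let $u \in G_s$ and $v \in G_t$ have the same colour, with $s<t$.
  The two spans are disjoint, so $v > s$.
  As~$u$ and~$1$ are twins in~$[s]$, we have $u \to v$ if and only if $1 \to v$.
  Within a colour class, the edges between different groups thus all go from the smaller index to the larger, or all go the other way.
  A monochromatic directed cycle would have to stay in one group, hence in one transitive part, which is impossible.
\end{proof}

\subsection{Quantifying over sets of small rank}\label{subsec:quantify}
Let~$T$ have linear rank-width at most~$k$.
Lemma~\ref{lem:transitive} with $d = 2^k$ partitions~$V$ into transitive sets $V_1,\dots,V_q$, some possibly empty,
where $q = 2^d d!$ depends only on~$k$.
List~$V_1$, then~$V_2$, and so on, ordering each of them by~$\to$.
This gives an auxiliary linear ordering~$\prec$ of~$V$, which is \fo-definable from~$E$ and the predicates $V_1,\dots,V_q$.
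Its cut-rank may well be large.

A \emph{$k$-formula} is an \mso{} formula over~$E$, $\prec$, and some unary predicates,
in which all set variables, free or bound, range only over the sets of rank at most~$k$.
The unary predicates themselves may have any rank.

\begin{lemma}\label{lem:elimination}
  From~$k$ and a $k$-formula without free set variables, one can compute an \fo{} formula equivalent to it
  on every $(T,V_1,\dots,V_q)$ as above, for all values of the other unary predicates.
\end{lemma}
\begin{proof}
  Let $\rk(X) \le k$. We claim that $X \cap V_i$ is a union of at most $k+1$ intervals of~$\prec$.
  Otherwise~$V_i$ contains vertices
  \[ x_1 \prec y_1 \prec \dots \prec x_{k+1} \prec y_{k+1} \]
  with every~$x_s$ in~$X$ and every~$y_t$ outside~$X$.
  Since $x_s \to y_t$ exactly when $s \le t$,
  the cut matrix of~$X$ has an invertible triangular submatrix of order $k+1$, a contradiction.

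  Every set of rank at most~$k$ is therefore a union of at most $q(k+1)$ intervals.
  So a subformula $\exists X\, \psi$ can be replaced by
  \[ \bigvee_{m=0}^{q(k+1)} \exists a_1,b_1,\dots,a_m,b_m\ \big( \rk(X) \le k \ \land\ \psi \big), \]
  where each atom $x \in X$ is rewritten as $\bigvee_{s=1}^m (a_s \preceq x \preceq b_s)$.
  Doing this for all set quantifiers, and substituting the definition of~$\prec$, yields the \fo{} formula.
\end{proof}

\section{Transducing an ordering}\label{sec:ordering}
We now prove Theorem~\ref{thm:ordering}.
Fix~$T$ of linear rank-width at most~$k$, and~$\prec$ as in Section~\ref{subsec:quantify}.
We will define the family of prefixes of the desired ordering by a $k$-formula.

\subsection{Chains}
A \emph{chain} is a family of subsets of~$V$ that contains~$\emptyset$ and~$V$ and is totally ordered by inclusion.
If $A \subsetneq B$ are consecutive members with $|B \setminus A| \ge 2$,
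then the family $[A,B] = \{X : A \subseteq X \subseteq B\}$ is a \emph{gap} of the chain.
A chain without gaps is \emph{complete}; it consists of the prefixes of a linear ordering.
A set~$X$ \emph{fits} a chain~$\Cc$ if $\Cc \cup \{X\}$ is a chain, that is, if~$X$ belongs to~$\Cc$ or to one of its gaps.
We call~$\Cc$
\begin{itemize}
  \item \emph{extendable} if it is contained in a complete chain of sets of rank at most~$k$,
  \item \emph{$j$-saturated} if it contains every set of rank less than~$j$ that fits it.
\end{itemize}

\begin{lemma}\label{lem:refine}
  Let $0 \le j \le k$, and let~$\Cc$ be an extendable $j$-saturated chain, defined by a $k$-formula~$\theta(X)$.
  Then there is an extendable $(j+1)$-saturated chain~$\Cc^+$,
  defined by a $k$-formula~$\theta^+(X)$ for suitable values of two new unary predicates.
  The formula~$\theta^+$ is computed from~$\theta$ and~$j$ alone.
\end{lemma}

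\begin{proof}[Proof of Theorem~\ref{thm:ordering}, assuming Lemma~\ref{lem:refine}]
  The chain $\{\emptyset,V\}$ is definable and $0$-saturated.
  It is extendable because~$T$ has linear rank-width at most~$k$.
  Applying Lemma~\ref{lem:refine} for $j = 0,\dots,k$ gives an extendable $(k+1)$-saturated chain,
  defined with $2(k+1)$ unary predicates by a $k$-formula~$\theta$ that depends only on~$k$.
  By saturation, this chain equals any complete chain witnessing its extendability.
  Hence
  \[ \exists X\ \big(\theta(X) \land x \in X \land y \notin X\big) \]
  defines a linear ordering $x<y$ of cut-rank at most~$k$.
  Lemma~\ref{lem:elimination} turns this into an \fo{} formula~$\phi(x,y)$.

  The transduction~$\Psi$ guesses $V_1,\dots,V_q$ and the other $2(k+1)$ predicates, keeps~$E$, and interprets~$<$ by~$\phi$.
  It then filters by the \fo{} sentence stating that~$(V,E)$ is a tournament, that~$<$ is a linear ordering,
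  and that $\{u : u<v\}$ has rank at most~$k$ for all~$v$.
  The guess described above gives the first property of the theorem, and the filtering gives the second.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:refine}}
Fix a complete chain $\Mc \supseteq \Cc$ of sets of rank at most~$k$.
Let~$\Dc$ consist of the members of~$\Cc$ together with their immediate predecessors and successors in~$\Mc$.
This chain is extendable.

Let $[A,B]$ be a gap of~$\Dc$.
Then $A \notin \Cc$, since otherwise its successor in~$\Mc$ would be a member of~$\Dc$ strictly between~$A$ and~$B$.
Symmetrically $B \notin \Cc$.
So every set in $[A,B]$, including~$A$ and~$B$, fits~$\Cc$ without belonging to it, and has rank at least~$j$ by saturation.
Together with Lemma~\ref{lem:submodular}, this shows that if~$X$ and~$Z$ lie in the same gap of~$\Dc$ and $\rk(Z) = j$, then
\begin{equation}\label{eq:uncross}
  j \le \rk(X \cap Z) \le \rk(X) \qquad \text{and} \qquad j \le \rk(X \cup Z) \le \rk(X).
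\end{equation}

Consider the family
\[ \Lc = \Dc \cup \{Z : Z \text{ fits } \Dc \text{ and } \rk(Z) = j\}. \]
Two incomparable members of~$\Lc$ must both have rank~$j$ and lie in the same gap of~$\Dc$.
So by~\eqref{eq:uncross}, $\Lc$ is closed under union and intersection.

Order the subsets of~$V$ lexicographically: $X \lelex Y$ if $X = Y$ or the $\prec$-least vertex of their symmetric difference is in~$Y$.
This is a linear ordering which extends inclusion.
List~$\Lc$ in this order as $\emptyset = Y_0, Y_1, \dots, Y_m = V$, and set
\[ U_i = Y_0 \cup \dots \cup Y_i, \qquad \Cc^+ = \{U_0,\dots,U_m\}. \]
Then~$\Cc^+$ is a chain contained in~$\Lc$. We check the three required properties.

\begin{claim}
  The chain~$\Cc^+$ contains~$\Dc$ and is $(j+1)$-saturated.
\end{claim}
\begin{claimproof}
  We first show that every $Z \in \Lc$ that fits~$\Cc^+$ belongs to~$\Cc^+$.
  We may assume $Z \neq \emptyset$, so that $U_{i-1} \subsetneq Z \subseteq U_i$ for some $i \ge 1$.
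  Then $Z \cap Y_i$ is a member of~$\Lc$ not contained in~$U_{i-1}$, so it is not listed before~$Y_i$.
  Being a subset of~$Y_i$, it must equal~$Y_i$. Hence $Z = U_i$.

  Members of~$\Dc$ are comparable with all members of~$\Lc$, so they fit~$\Cc^+$, and we get $\Dc \subseteq \Cc^+$.
  Now let~$Z$ fit~$\Cc^+$, and hence also~$\Dc$ and~$\Cc$.
  If $\rk(Z) < j$, then $Z \in \Cc \subseteq \Cc^+$.
  If $\rk(Z) = j$, then $Z \in \Lc$, and again $Z \in \Cc^+$.
\end{claimproof}

\begin{claim}
  The chain~$\Cc^+$ is extendable.
\end{claim}
\begin{claimproof}
  We start from~$\Dc$ and add the remaining members one at a time.
  Let $\Dc \subseteq \Fc \subseteq \Cc^+$, where~$\Fc$ is contained in a complete chain
  $X_0 \subsetneq \dots \subsetneq X_n$ of sets of rank at most~$k$, and let $Z \in \Cc^+ \setminus \Fc$.
  Then $\rk(Z) = j$, and~$Z$ lies in a gap $[X_s,X_t]$ of~$\Fc$, which is contained in a gap of~$\Dc$.
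  Replace $X_s,\dots,X_t$ by
  \[ X_s \cap Z \subseteq \dots \subseteq X_t \cap Z \ =\ Z \ =\ X_s \cup Z \subseteq \dots \subseteq X_t \cup Z. \]
  This sequence goes from~$X_s$ to~$X_t$ and gains at most one vertex at each step.
  By~\eqref{eq:uncross}, its members have rank at most~$k$.
  After removing repetitions, we have a complete chain showing that $\Fc \cup \{Z\}$ is extendable.
\end{claimproof}

\begin{claim}
  The chain~$\Cc^+$ is defined by a $k$-formula~$\theta^+$ as in the statement.
\end{claim}
\begin{claimproof}
  For all consecutive members $A \subsetneq B$ of~$\Cc$,
  put into~$P$ the first vertex of $B \setminus A$ in the ordering given by~$\Mc$, and into~$Q$ the last one.
  These are the two new predicates.
  All members of~$\Lc$ have rank at most~$k$, so a $k$-formula can quantify over them.
  In particular, `$X$ fits~$\Cc$' is expressible using~$\theta$.

  A set belongs to~$\Dc$ if and only if it fits~$\Cc$ and has the form~$A$, $A \cup \{a\}$, or $A \setminus \{b\}$,
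  with $A \in \Cc$, $a \in P$, and $b \in Q$.
  Indeed, members of~$\Dc$ clearly satisfy this condition.
  Conversely, if $a \in P \setminus A$ and $A \cup \{a\}$ fits~$\Cc$, then~$a$ lies in the next member~$B$ of~$\Cc$.
  It is then the only vertex of~$P$ in $B \setminus A$, so $A \cup \{a\}$ is the successor of~$A$ in~$\Mc$.
  The case of $A \setminus \{b\}$ is symmetric.

  Thus~$\Dc$ is definable, and so is~$\Lc$.
  The ordering~$\lelex$ is definable from~$\prec$. Finally, $\Cc^+$ is defined by
  \[ \theta^+(X) \ = \ \exists Y \in \Lc\ \ \forall x\ \big( x \in X \ \leftrightarrow\ \exists Z \in \Lc\ (Z \lelex Y \land x \in Z) \big). \]
  Only~$\theta$ and~$j$ were used to write this formula.
\end{claimproof}

Lemma~\ref{lem:refine}, and hence Theorem~\ref{thm:ordering}, are proved. \qed

\section{Definable decompositions and definable properties}\label{sec:decomp}

\subsection{From the ordering to a decomposition}
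As usual, twin classes serve as labels~\cite{OS,GGK}.
Numbering them canonically makes the decomposition first-order definable, so that nothing more has to be guessed or verified.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $k' = 2^k$, and let $(V,E,<)$ be any output of the transduction~$\Psi$ of Theorem~\ref{thm:ordering}.
  Each prefix~$X$ has at most~$k'$ twin classes.
  Number them $1,2,\dots$ in the order of their $<$-least elements, and let $\lambda_X(u) \in [k']$ be the number of the class of $u \in X$.
  For a vertex~$v$, write $X = \{u : u < v\}$ and $X' = X \cup \{v\}$, and give~$v$ the letter $(S,\rho,c)$ defined by
  \begin{align*}
    S &= \{\lambda_X(u) : u \in X,\ u \to v\}, \\
    \rho(\lambda_X(u)) &= \lambda_{X'}(u) \quad \text{for all } u \in X, \\
    c &= \lambda_{X'}(v),
  \end{align*}
  where~$\rho$ fixes the labels not used by~$\lambda_X$.

  The map~$\rho$ is well defined because twins in~$X$ are twins in~$X'$.
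  For $u \in X$, we have $u \to v$ if and only if $\lambda_X(u) \in S$, because twins in~$X$ agree on~$v$.
  By induction, reading the letters of a prefix~$X$ in the order~$<$ builds~$T[X]$ with the labelling~$\lambda_X$.
  The whole word is thus a linear clique-decomposition of~$T$ of width~$k'$.

  Membership in~$X$ and being twins in~$X$ are first-order with parameter~$v$.
  So is $\lambda_X(u) = i$ for each fixed $i \in [k']$:
  it says that~$u$ is a twin of the $i$th smallest among the vertices of~$X$ that have no smaller twin.
  The same holds for~$X'$.
  Hence, for each of the finitely many letters, an \fo{} formula depending only on~$k$ and the letter defines the vertices that receive it.

  Let~$\Phi$ be~$\Psi$ followed by the interpretation that keeps~$<$ and defines these letter predicates.
  We have shown that all its outputs are decompositions of the input, of width~$k'$.
  By Lemma~\ref{lem:cw-rw} and Theorem~\ref{thm:ordering}, there is an output on each tournament of linear clique-width at most~$k$.
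  All formulas were constructed effectively from~$k$.
\end{proof}

\subsection{Application to MSO-definable properties}
For completeness, we recall the consequence drawn in~\cite{GGK}, with essentially their argument.
Here \cmso{} is \mso{} with modular counting,
and an \emso{} sentence consists of existential set quantifiers followed by an \fo{} formula.
We use the Büchi--Elgot--Trakhtenbrot theorem (see~\cite{Thomas}):
for a language of finite words, being regular, \mso-definable, and \emso-definable are equivalent.

\begin{corollary}[\cite{GGK}]
  On the tournaments of linear clique-width at most~$k$, each \cmso{} sentence~$\phi$ is equivalent to an \emso{} sentence.
\end{corollary}
\begin{proof}
  In a decomposition of width~$k'$, an \mso{} formula can follow the label of a vertex along the word, and hence define the edges of the tournament.
  On words, \mso{} also expresses modular counting.
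  So the decompositions whose tournament satisfies~$\phi$ are defined by an \mso{} sentence, and therefore by an \emso{} sentence~$\psi$.
  A tournament of linear clique-width at most~$k$ satisfies~$\phi$ if and only if some output of~$\Phi$ satisfies~$\psi$.
  To say this in \emso, quantify existentially over the colours guessed by~$\Phi$,
  and assert both its filtering sentence and~$\psi$, with the interpreted relations replaced by their \fo{} definitions.
\end{proof}

\end{document}
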